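# Decidable Typechecking with Two Bounded Quantifiers, via Inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laird's System $\mathsf F_{<:}^{K\top}$ combines the bounded quantifier of Kernel $\mathsf F_{<:}$ with that of System $\mathsf F_{<:}^{\top}$. He proved that it has minimal types, that typechecking is decidable for terms annotated with $\mathsf F_{<:}^{\top}$-types, and hence that typechecking of $\beta$-normal terms is decidable in $\mathsf F_{<:}^{\top}$ itself.

We prove these results directly from the declarative rules, assuming no earlier result. One inversion lemma replaces algorithmic subtyping and the elimination of transitivity, and one measure proves termination. The proof covers a larger fragment, in which the Kernel quantifier may occur anywhere except in bounds and type arguments. One further lemma recovers the recent theorem of Xiao and Sun that typechecking in $\mathsf F_{<:}^{\top}$ is decidable for all terms.

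## 1 Introduction

Subtyping in System $\mathsf F_{<:}$ is undecidable [7], because the rule comparing two quantified types changes the bound of a variable in one of their bodies. Kernel $\mathsf F_{<:}$ [1] avoids this by requiring the two bounds to be equal. System $\mathsf F_{<:}^{\top}$ [2] lets them differ, but compares the bodies as if the variable were unbounded. Both systems have decidable subtyping. However, Ghelli observed that $\mathsf F_{<:}^{\top}$ lacks minimal types, on which the usual method of typechecking [3] depends.

Laird [5] restored minimal types by placing the two quantifiers, written $\forall^K$ and $\forall^\top$, in one calculus $\mathsf F_{<:}^{K\top}$. His main theorem is that typechecking in this calculus is decidable when the context, term and target type mention only $\forall^\top$ [5, Proposition 8.5]. The calculus agrees with $\mathsf F_{<:}^{\top}$ on $\beta$-normal terms, so these have decidable typechecking in $\mathsf F_{<:}^{\top}$ too [5, Corollary 8.6]. Xiao and Sun [9] have since extended this corollary to all terms. Their result concerns the strictly smaller typing relation of $\mathsf F_{<:}^{\top}$, so it does not contain Laird's main theorem.

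Both proofs use a second, algorithmic system of subtyping rules, together with Castagna and Pierce's termination theorem for it [2]. Laird extends that system to his calculus and shows that transitivity is admissible in it. He then describes by a grammar the types that can be synthesized, and reduces their comparison with $\mathsf F_{<:}^{\top}$-types to the termination theorem.

We work with the declarative rules alone, using two observations. First, Laird's three quantifier rules are instances of one rule, in which the bound used to compare the bodies depends only on the left-hand type. This makes it easy to invert subtyping without eliminating transitivity (Lemma 3.1). The same inversion lemma provides the subtyping algorithm, minimal types (Proposition 4.1) and the comparison of the two calculi (Proposition 5.1).

Second, the algorithm introduces a bound other than $\top$ only by consuming an occurrence of $\forall^K$. If no bound contains $\forall^K$, no new occurrence can appear. Counting occurrences therefore controls termination, wherever else they lie (Lemma 3.2). This gives the main theorem for a larger fragment (Theorem 4.2), and the corollary follows (Corollary 5.2). Section 6, which is not needed for these results, applies the same lemmas to the theorem of Xiao and Sun.

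Several ingredients are borrowed. The minimal type function is Laird's adaptation of that of Curien and Ghelli [3], and we verify it in the standard way. Proposition 5.1 merges his two inductions on normal terms. Direct inversion of declarative rules is a textbook technique for simple subtyping [8, Chapter 15]. The second component of our measure is a variant of the weight in [2]. Restricting bounds to obtain termination goes back to Katiyar and Sankar [4], and keeping quantifiers out of bounds is close to the approach of Mackay et al. [6].

## 2 Background: System $\mathsf F_{<:}^{K\top}$

Types and terms are given by the following grammars, where $a\in\{K,\top\}$:

$$T::=\top\mid X\mid T\to T\mid\forall^a(X<:T).T$$

$$t::=\mathsf{top}\mid x\mid\lambda(x:T).t\mid\Lambda(X<:T).t\mid t\,t\mid t\{T\}$$

A context $\Theta$ is a sequence of declarations $X<:T$ and $x:T$ of distinct variables, in which each type mentions only variables declared earlier. We write $\Theta(X)$ and $\Theta(x)$ for the declared types, and $\equiv$ for identity up to renaming of bound variables. All judgments are assumed to be well scoped. The rules are given in Tables 1 and 2.

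$$\frac{}{\Theta\vdash X<:\Theta(X)}\,\mathsf{Var}\qquad\frac{}{\Theta\vdash T<:\top}\,\mathsf{Top}\qquad\frac{}{\Theta\vdash T<:T}\,\mathsf{Refl}$$

$$\frac{\Theta\vdash R<:S\quad\Theta\vdash S<:T}{\Theta\vdash R<:T}\,\mathsf{Trans}\qquad\frac{\Theta\vdash T_0<:S_0\quad\Theta\vdash S_1<:T_1}{\Theta\vdash S_0\to S_1<:T_0\to T_1}\,(\to)$$

$$\frac{\Theta,X<:S_0\vdash S_1<:T_1}{\Theta\vdash\forall^K(X<:S_0).S_1<:\forall^K(X<:S_0).T_1}\,\forall\text{-}\mathsf{Fun}$$

$$\frac{\Theta\vdash T_0<:S_0\quad\Theta,X<:S_0\vdash S_1<:T_1}{\Theta\vdash\forall^K(X<:S_0).S_1<:\forall^\top(X<:T_0).T_1}\,\forall\text{-}\mathsf{Loc}$$

$$\frac{\Theta\vdash T_0<:S_0\quad\Theta,X<:\top\vdash S_1<:T_1}{\Theta\vdash\forall^\top(X<:S_0).S_1<:\forall^\top(X<:T_0).T_1}\,\forall\text{-}\mathsf{Top}$$

*Table 1. Subtyping rules.*

$$\frac{}{\Theta\vdash\mathsf{top}:\top}\qquad\frac{}{\Theta\vdash x:\Theta(x)}\qquad\frac{\Theta\vdash t:S\quad\Theta\vdash S<:T}{\Theta\vdash t:T}$$

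$$\frac{\Theta,x:S\vdash u:T}{\Theta\vdash\lambda(x:S).u:S\to T}\qquad\frac{\Theta\vdash r:T_0\to T_1\quad\Theta\vdash s:T_0}{\Theta\vdash r\,s:T_1}$$

$$\frac{\Theta,X<:S\vdash u:T}{\Theta\vdash\Lambda(X<:S).u:\forall^K(X<:S).T}\qquad\frac{\Theta\vdash r:\forall^\top(X<:T_0).T_1\quad\Theta\vdash R<:T_0}{\Theta\vdash r\{R\}:T_1[R/X]}$$

*Table 2. Typing rules.*

Call a type, context or term *plain* if it does not contain $\forall^K$. System $\mathsf F_{<:}^{\top}$ is obtained by allowing only plain expressions and putting $\forall^\top$ in the conclusion of the rule for $\Lambda$. We write $\vdash^\top$ for its judgments.

Order the decorations by $K<\top$, and put $S^K\equiv S$ and $S^\top\equiv\top$. The three quantifier rules are then the cases of

$$\frac{\Theta\vdash T_0<:S_0\qquad\Theta,X<:S_0^a\vdash S_1<:T_1}{\Theta\vdash\forall^a(X<:S_0).S_1<:\forall^b(X<:T_0).T_1}\,(\forall)\qquad\text{where }a\le b,\text{ and }S_0\equiv T_0\text{ if }b=K.$$

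When $b=K$, the first premise is supplied by $\mathsf{Refl}$. We use this form from now on. With $\mathsf{Refl}$ for both premises, it gives

$$\Theta\vdash\forall^a(X<:S).T<:\forall^\top(X<:S).T.\tag{1}$$

**Lemma 2.1 (Substitution).** *Let $\sigma$ send each type variable $X$ of $\Theta$ to a type such that $\Theta'\vdash\sigma X<:\sigma(\Theta(X))$. If $\Theta\vdash S<:T$, then $\Theta'\vdash\sigma S<:\sigma T$.*

*Proof.* Choose the bound variables of the derivation fresh, replace $\Theta$ by $\Theta'$, and apply $\sigma$ throughout. Every rule instance remains one, except for instances of $\mathsf{Var}$ on variables of $\Theta$. Replace each of these by the assumed derivation, adding the locally bound variables to its contexts. ∎

Taking $\sigma$ to be the identity shows that a bound $\top$ may be replaced by any other bound, and that declarations of term variables are irrelevant to subtyping.

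## 3 Subtyping by Inversion

The *chain* of a type $S$ in $\Theta$ is the list that starts with $S$, follows each variable by its bound, and stops at the first type that is not a variable. It is finite because bounds mention only earlier variables. We write $S^*$ for its last member.

**Lemma 3.1 (Inversion).** *$\Theta\vdash S<:T$ if and only if one of the following holds:*

1. *$T\equiv\top$;*
2. *$T$ is a variable on the chain of $S$;*
3. *$\Theta\vdash S^*<:T$ is the conclusion of an instance of $(\to)$ or $(\forall)$ whose premises are derivable.*

*Proof.* Each condition is sufficient, since $\mathsf{Refl}$, $\mathsf{Var}$ and $\mathsf{Trans}$ put $S$ below every member of its chain.

For the converse, write $S\preceq T$ if one of the conditions holds. We have $S\preceq S$, using $\mathsf{Refl}$ for the premises in condition 3. Also, the conditions depend on $S$ only through its chain, and they survive adding members at its front. Hence:

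$$\text{if }S\text{ lies on the chain of }R\text{ and }S\preceq T,\text{ then }R\preceq T.\tag{2}$$

We now argue by induction on the derivation. These two facts settle $\mathsf{Refl}$ and $\mathsf{Var}$, and the cases $\mathsf{Top}$, $(\to)$ and $(\forall)$ are immediate.

For $\mathsf{Trans}$, suppose that $R\preceq S\preceq T$ and $T\not\equiv\top$. If $S$ is a variable, it lies on the chain of $R$, and (2) applies. Otherwise the chain of $S$ is $S$ alone. Then $S\preceq T$ holds by condition 3, and consequently so does $R\preceq S$. There are two cases.

- $R^*$, $S$ and $T$ are function types. Composing the premises by $\mathsf{Trans}$ gives condition 3 for $R$ and $T$.
- They are $\forall^a(X<:R_0).R_1$, $\forall^b(X<:S_0).S_1$ and $\forall^c(X<:T_0).T_1$, with $a\le b\le c$. Then $\Theta\vdash T_0<:R_0$ by $\mathsf{Trans}$, and $R_0\equiv S_0\equiv T_0$ if $c=K$. For the bodies we have
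$$\Theta,X<:R_0^a\vdash R_1<:S_1\qquad\text{and}\qquad\Theta,X<:S_0^b\vdash S_1<:T_1.$$
If $b=K$, the two contexts coincide. If $b=\top$, Lemma 2.1 moves the second judgment into the first context. In either case, $\mathsf{Trans}$ gives the remaining premise of $(\forall)$. ∎

Lemma 3.1 can be read as an algorithm. A query $\Theta\vdash S<:T$ is either answered by inspection, or is equivalent to the two premises in condition 3, which are determined by $S^*$ and $T$.

**Definition.** A type, context or term is *tame* if every bound and every type argument occurring in it is plain. Here bounds are those of quantifiers, of $\Lambda$-abstractions and of declarations $X<:S$.

Plain expressions are tame. Let $|T|$ be the number of nodes in the syntax tree of $T$. Let $\|T\|_\Theta$ be that number after each type variable of $\Theta$, from last to first, has been replaced by its bound. Then $\|S^*\|_\Theta=\|S\|_\Theta$, and

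$$\begin{aligned}\|S_0\to S_1\|_\Theta&=1+\|S_0\|_\Theta+\|S_1\|_\Theta,\\ \|\forall^a(X<:S_0).S_1\|_\Theta&=1+\|S_0\|_\Theta+\|S_1\|_{\Theta,X<:\top}.\end{aligned}\tag{3}$$

**Lemma 3.2 (Termination).** *For tame $\Theta,S,T$, the judgment $\Theta\vdash S<:T$ is decidable. For plain $\Theta,S,T$, it is equivalent to $\Theta\vdash^\top S<:T$.*

*Proof.* The premises of a tame query are tame. Order queries lexicographically by the pair

$$\bigl(\text{number of occurrences of }\forall^K\text{ in }S\text{ and }T,\quad\|S\|_\Theta+\|T\|_\Theta\bigr).$$

Passing from $S$ to $S^*$ changes neither number, since the bounds in $\Theta$ are plain. Each premise compares a component of $S^*$ with a component of $T$. So the first number never increases, and it decreases if $S^*$ begins with $\forall^K$. In every other case the context is unchanged or is extended by $X<:\top$, and the second number decreases by (3). Thus the algorithm terminates.

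The premises of a plain query are plain. A successful run therefore yields a derivation containing only plain types, which is a derivation in $\mathsf F_{<:}^{\top}$. Conversely, every subtyping rule of $\mathsf F_{<:}^{\top}$ is a rule of Table 1. ∎

## 4 Decidability of Typechecking

Define a partial function $M_\Theta$ from terms to types by the following clauses. It is undefined when a recursive call is undefined or a side condition fails. We omit the subscript when it is clear.

$$\begin{aligned}
M_\Theta(\mathsf{top})&=\top\\
M_\Theta(x)&=\Theta(x)\\
M_\Theta(\lambda(x:S).u)&=S\to M_{\Theta,x:S}(u)\\
M_\Theta(\Lambda(X<:S).u)&=\forall^K(X<:S).M_{\Theta,X<:S}(u)\\
M_\Theta(r\,s)&=S_1&&\text{if }M(r)^*\equiv S_0\to S_1\text{ and }\Theta\vdash M(s)<:S_0\\
M_\Theta(r\{R\})&=S_1[R/X]&&\text{if }M(r)^*\equiv\forall^a(X<:S_0).S_1\text{ and }\Theta\vdash R<:S_0
\end{aligned}$$

**Proposition 4.1.** *$\Theta\vdash t:T$ if and only if $M(t)$ is defined and $\Theta\vdash M(t)<:T$. In particular, every typable term of $\mathsf F_{<:}^{K\top}$ has a minimal type.*

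*Proof.* If $M(t)$ is defined, then $\Theta\vdash t:M(t)$ by induction on $t$. Indeed, each clause is the corresponding typing rule, preceded in the two application cases by subsumption, using $M(r)<:M(r)^*$, the side condition and (1). A final subsumption gives one direction.

For the other, use induction on the typing derivation. The axioms follow by $\mathsf{Refl}$, subsumption by $\mathsf{Trans}$, and the two abstraction rules by $(\to)$ and $\forall\text{-}\mathsf{Fun}$. The eliminations remain.

- For $r\,s$, the induction hypotheses are $M(r)<:T_0\to T_1$ and $M(s)<:T_0$. By Lemma 3.1, $M(r)^*\equiv S_0\to S_1$ with $T_0<:S_0$ and $S_1<:T_1$. Hence $M(s)<:S_0$, and $M(r\,s)\equiv S_1<:T_1$.
- For $r\{R\}$, we have $M(r)<:\forall^\top(X<:T_0).T_1$ and $R<:T_0$. By Lemma 3.1, $M(r)^*\equiv\forall^a(X<:S_0).S_1$ with $T_0<:S_0$ and $\Theta,X<:S_0^a\vdash S_1<:T_1$. Hence $R<:S_0$, and so $R<:S_0^a$. Lemma 2.1 gives $M(r\{R\})\equiv S_1[R/X]<:T_1[R/X]$. ∎

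**Theorem 4.2.** *For tame $\Theta,t,T$, the judgment $\Theta\vdash t:T$ is decidable. In particular, typechecking of $\mathsf F_{<:}^{\top}$-terms in System $\mathsf F_{<:}^{K\top}$ is decidable.*

*Proof.* The clauses for $M$ take types from the context, pass from $S$ to $S^*$, take components, prefix a tame domain or a quantifier with a plain bound, and substitute a plain type. All of these operations produce tame types. By induction on $t$, every side condition is therefore a tame query, which Lemma 3.2 decides. So we can compute $M(t)$, or find that it is undefined. By Proposition 4.1, it remains only to decide the tame query $\Theta\vdash M(t)<:T$. ∎

## 5 Typing Normal Terms in System $\mathsf F_{<:}^{\top}$

The two typing relations differ on plain terms in general [5, Section 7], but they agree in the absence of redexes.

**Proposition 5.1.** *Let $\Theta,t,T$ be plain. If $\Theta\vdash^\top t:T$, then $\Theta\vdash t:T$. The converse holds if $t$ is $\beta$-normal.*

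*Proof.* By (1), the $\mathsf F_{<:}^{\top}$ rule for $\Lambda$ is derivable in $\mathsf F_{<:}^{K\top}$. This gives the first claim.

For the converse, we use Lemma 3.2 throughout to identify the two subtyping relations on plain types. By Proposition 4.1, it suffices to prove the following for plain $\beta$-normal $t$ with $M(t)$ defined:

- (a) if $t$ is not an abstraction, then $M(t)$ is plain;
- (b) $\Theta\vdash^\top t:T$ for every plain $T$ such that $\Theta\vdash M(t)<:T$.

We use induction on $t$. When (a) applies, (b) follows by subsumption from $\Theta\vdash^\top t:M(t)$.

- The cases $\mathsf{top}$ and $x$ are immediate.
- Let $t$ be $r\,s$ or $r\{R\}$. Then $r$ is not an abstraction: one of the matching kind would form a redex, and one of the other kind would leave $M(t)$ undefined. So $M(r)$ is plain, and hence so are $M(r)^*$, its domain or bound $S_0$, and $M(t)$. By (b) we have $\Theta\vdash^\top r:M(r)^*$ and, in the case of $r\,s$, also $\Theta\vdash^\top s:S_0$. The elimination rule gives $\Theta\vdash^\top t:M(t)$.
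- Let $t$ be $\Lambda(X<:S).u$. By Lemma 3.1, either $T\equiv\forall^\top(X<:T_0).T_1$ with $T_0<:S$ and $\Theta,X<:S\vdash M(u)<:T_1$, or $T\equiv\top$, in which case we put $T_1\equiv\top$. In both cases, (b) gives $\Theta,X<:S\vdash^\top u:T_1$. Hence $\Theta\vdash^\top t:\forall^\top(X<:S).T_1$, and this type is a subtype of $T$.
- The case $\lambda(x:S).u$ is the same, with $S\to T_1$ in place of $\forall^\top(X<:S).T_1$. ∎

Combining this with Theorem 4.2 completes the proof of Laird's decidability results.

**Corollary 5.2.** *In System $\mathsf F_{<:}^{\top}$, typechecking is decidable for $\beta$-normal terms.*

## 6 Typing Arbitrary Terms in System $\mathsf F_{<:}^{\top}$

Xiao and Sun [9] replace the missing minimal type of a term by a finite set of types, following a suggestion in the corrigendum to [2]. At each $\Lambda$-abstraction they construct finite sets covering the supertypes of a type of the body. We follow their strategy, but replace that construction by a size bound and exhaustive search. Their explicit construction also leads to an efficient checker, which ours does not.

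In this section all expressions are plain, so the two subtyping relations agree. Write $\Theta^\circ$ for $\Theta$ with the bound of every type variable replaced by $\top$.

**Lemma 6.1.** *If $\Theta\vdash B<:T$, there is a type $C$ with $|C|\le\|B\|_\Theta$ such that $\Theta\vdash B<:C$ and $\Theta^\circ\vdash C<:T$. The same holds with all three subtypings reversed.*

*Proof.* We prove both statements by induction on $T$. If $T$ is $\top$ or a variable, take $C\equiv T$. In the reversed statement, if $B\equiv\top$, take $C\equiv\top$.

Otherwise condition 3 of Lemma 3.1 holds, and $B^*$ has the same outermost constructor as $T$. Apply the induction hypothesis to the two premises, using the opposite statement for the first. Form $C$ from the two resulting types with that constructor. Since $(\Theta,X<:\top)^\circ\equiv\Theta^\circ,X<:\top$, the rule $(\to)$ or $\forall\text{-}\mathsf{Top}$ gives both subtypings. The size bound follows from (3). ∎

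**Proposition 6.2 (Xiao and Sun).** *Typechecking in System $\mathsf F_{<:}^{\top}$ is decidable.*

*Proof.* Make $M$ nondeterministic by changing its clause for $\Lambda(X<:S).u$ as follows. Given an outcome $B$ for $u$, choose any $C$ such that

$$|C|\le\|B\|_{\Theta,X<:S}\qquad\text{and}\qquad\Theta,X<:S\vdash B<:C,$$

and return $\forall^\top(X<:S).C$. Up to renaming, there are finitely many types of a given size over a given context. So each term has finitely many outcomes, all plain, and Lemma 3.2 lets us compute them.

It suffices to show that $\Theta\vdash^\top t:T$ if and only if some outcome for $t$ is a subtype of $T$. The proof of Proposition 4.1 applies with only the $\Lambda$ cases changed.

The new outcome is a type of the abstraction, because $u$ has type $C$ by subsumption. Conversely, suppose $\Theta,X<:S\vdash^\top u:T_1$. By induction, some outcome $B$ for $u$ is a subtype of $T_1$. Lemma 6.1 gives a permitted choice $C$ with $(\Theta,X<:S)^\circ\vdash C<:T_1$. Then $\Theta,X<:\top\vdash C<:T_1$ by Lemma 2.1, so $\forall^\top(X<:S).C<:\forall^\top(X<:S).T_1$, as required. ∎

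## 7 Conclusions and Further Directions

Decidability of typechecking for $\mathsf F_{<:}^{\top}$-terms in $\mathsf F_{<:}^{K\top}$ follows from one inversion of the declarative rules and a count of Kernel quantifiers. The semantic interpretation by dinaturality, which led Laird to the calculus, is a separate contribution of [5] and is not needed here.

We have not addressed his question whether subtyping is decidable in the whole of $\mathsf F_{<:}^{K\top}$. Outside the tame fragment, Lemma 3.1 remains true, but it does not by itself show that the recursion halts even on derivable queries; Laird's algorithmic presentation does show this. Lemma 3.2 narrows the question, since any query on which the algorithm diverges must contain $\forall^K$ inside a bound.
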